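\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dT}{\mathbb T}
\newcommand{\dP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bom}{\bm\omega}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Collapsed limits of K3 metrics]{A short proof of the classification of collapsed limits of K3 metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

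\begin{abstract}
Sun and Zhang proved that unit-diameter hyperk\"ahler metrics on the K3 manifold can collapse only to a flat orbifold $\dT^3/\dZ_2$, to a singular special K\"ahler 2-sphere, or to an interval. We give a short proof. One volume estimate replaces their asymptotic analysis at the singular points, and a rescaled limit of short geodesic loops replaces their perturbation to invariant metrics. The proof also gives Ouyang's refinement that the special K\"ahler structure has integral monodromy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Riemannian 4-manifold is \emph{hyperk\"ahler} if it carries parallel orthogonal complex structures $J_1,J_2,J_3$ satisfying the quaternion relations. We write $\bom=(\omega_1,\omega_2,\omega_3)$ for their K\"ahler forms. Such a metric is Ricci-flat, so every sequence of unit-diameter hyperk\"ahler metrics on the K3 manifold $\mathcal K$ has a Gromov--Hausdorff convergent subsequence. When the volume stays away from zero, the limit is a hyperk\"ahler orbifold. The remaining limits were classified by Sun and Zhang \cite[Theorem 1.1]{SZ}, and the purpose of this paper is to reprove their theorem.

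\begin{theorem}\label{t:main}
Let $g_j$ be hyperk\"ahler metrics on $\mathcal K$ with diameter $1$ and volume tending to $0$, and suppose that $(\mathcal K,g_j)$ converges to $X$ in the Gromov--Hausdorff sense. Then $X$ is isometric to one of the following:
\begin{itemize}
\item (dimension 3) the quotient of a flat 3-torus by $x\mapsto -x$;
\item (dimension 2) a singular special K\"ahler metric on $S^2$ with integral monodromy;
\item (dimension 1) the unit interval.
\end{itemize}
\end{theorem}

The terms in the second item are defined in Section \ref{ss:sk}. In \cite{SZ} the monodromy is shown to be \emph{locally} integral, which is a weaker property. Its integrality was conjectured there and proved by Ouyang \cite{Ou}, who starts from the results of \cite{SZ}. The classification is also an input to the proof by Ouyang--Tian \cite{OT} of the conjecture of Odaka--Oshima \cite{OO}. Examples of the three types of collapse are constructed in \cite{Fo,GW,HSVZ}. The paper \cite{SZ} also contains local versions of the theorem and a separate classification of gravitational instantons. We do not treat those here.

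By the $\epsilon$-regularity theorem of Cheeger--Tian \cite{CT}, the curvature stays bounded away from a finite set $\cS\subset X$. The difficulty is to understand $X$ near $\cS$. In \cite{SZ} this is done one point at a time, using compactness theorems for the limiting structures and a study of all tangent cones. In dimension 3 that study needs potential theory on metric measure spaces and the classification of flat ends. In dimension 2 the monodromy is controlled by averaging over the nilpotent structure of Cheeger--Fukaya--Gromov \cite{CFG} and then solving a nonlinear elliptic system to restore the hyperk\"ahler condition.

We work instead on all of $\cR=X\setminus\cS$ at once. Let $d$ be its dimension and $\rho$ the distance to $\cS$. The proof has three ingredients.

\medskip
$\bullet$ A discrete group of Killing fields (Section \ref{ss:loops}). We divide the local deck transformations by the length of the shortest loop and take a limit. This produces a non-zero discrete group of Killing fields which is preserved by the monodromy. It supplies all the integrality that we need.

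\medskip
$\bullet$ A Liouville theorem (Section \ref{ss:regular}). Volume comparison gives $\Vol\{\rho<r\}\le Cr^d$, so positive harmonic functions on $\cR$ are constant. For $d=3$ the reciprocal length of the Killing field is harmonic, and hence $\cR$ is flat. For $d=2$ it follows that $\cR$ is conformally a punctured sphere.

\medskip
$\bullet$ Generic triangles miss the singular set (Section \ref{s:3}). For $d=3$ the same volume estimate shows that almost every flat triangle lies in $\cR$. This makes the developing map injective and identifies $X$ with a crystallographic quotient, with no analysis of the individual singular points.

\medskip
We use no result of \cite{SZ}, but we keep several of its ideas. These are the freeness argument of Lemma \ref{l:free} (implicit also in \cite{CC}), the description of $\cR$ by Gibbons--Hawking and special K\"ahler geometry, the blow-up scheme for $\epsilon$-regularity, and the coordinates used in Section \ref{ss:punctures}. Short loops were used to study gravitational instantons by Minerbe \cite{Mi} and Chen--Chen \cite{CC}. The two cases in Proposition \ref{p:sk} parallel the two cases in \cite{Ou}. Our Liouville theorem is the classical cut-off argument \cite{CY}. Injectivity of developing maps is a theme of Schoen--Yau \cite{SY}, and Chen--Donaldson \cite{CD} apply developing maps to flat limit spaces. Li--Zhang \cite{LZ} also prove flatness before conicality, for three dimensional asymptotic cones of Ricci-flat 4-manifolds; they use RCD theory and volume rigidity.

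\medskip
\textbf{Notations.}
\begin{itemize}
\item $B_r(x)$ is a metric ball, and $B_r$ is the ball about $0$ in $\dR^4$.
\item $C$ is a positive constant which may change from line to line.
\item Limits in $j$ are taken along a fixed non-principal ultrafilter, and ``for large $j$'' refers to this ultrafilter. This only saves us from passing to subsequences repeatedly.
\end{itemize}

\section{Preliminaries}

Apart from textbook material, the proof relies only on the facts quoted in this section.

\subsection{Limit spaces}

Let $X$ be a pointed Gromov--Hausdorff limit of complete 4-manifolds with non-negative Ricci curvature. Then $X$ is a proper geodesic space, and its tangent cones are limits of the same kind. The following hold.
\begin{enumerate}
\item[(L1)] (Bishop--Gromov.) The number of points in an $s$-separated subset of a ball of radius $\lambda s$ is bounded in terms of $\lambda$.
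\item[(L2)] (Cheeger--Colding \cite{ChCo}.) If $X$ contains a line, then $X$ is isometric to a product $\dR\times Y$ in which the line is $\dR\times\{y\}$.
\item[(L3)] (Chen \cite{Ch}; see also \cite{KL}.) If all tangent cones at some point are isometric to $\dR$, then $X$ is a one dimensional manifold, possibly with boundary.
\end{enumerate}

The simple connectivity of $\mathcal K$ enters through the following standard observation (compare \cite{SW}).

\begin{lemma}\label{l:circle}
Let $X$ be as in Theorem \ref{t:main}. Then every continuous map $f:X\to S^1$ has degree zero on every loop in $X$.
\end{lemma}

\begin{proof}
Realize the convergence as Hausdorff convergence inside a compact metric space, and extend $f$ to a neighborhood of $X$. This neighborhood contains $(\mathcal K,g_j)$ for large $j$. A loop in $X$ is a uniform limit of broken geodesic loops in $(\mathcal K,g_j)$. These are contractible, so $f$ has degree zero on them, and hence on their limit.
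\end{proof}

\subsection{Charts}\label{ss:charts}

Let $(M_j,g_j,\bom_j)$ be complete hyperk\"ahler 4-manifolds converging to $X$. Suppose that $x_j\to x\in X$ and that $|\Rm|\le r^{-2}$ on $B_r(x_j)$ for large $j$. After a choice of orthonormal frame, the exponential map at $x_j$ is a local diffeomorphism $e_j:B_r\to M_j$. By the interior estimates for Einstein metrics, $e_j^*(g_j,\bom_j)$ converges smoothly to a hyperk\"ahler structure $(\tilde g,\tilde\bom)$, with local bounds on all derivatives depending only on $r$. The maps $e_j$ converge to a map $\pi:B_r\to X$. We call these data a \emph{chart of radius $r$ at $x$}, and we put $U=B_{r/10}$.

A \emph{deck map} is a smooth map $\gamma:B_{r/2}\to B_r$ with $|\gamma(0)|\le r/4$ and $e_j\circ\gamma=e_j$. It preserves $e_j^*(g_j,\bom_j)$. By path lifting, any two points of $U$ with the same image under $e_j$ are related by a deck map, and two deck maps which agree at one point are equal. In particular, products and inverses of deck maps near the identity extend to deck maps. Let $G$ be the compact set of all limits of deck maps as $j\to\infty$.

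\begin{theorem}[Fukaya {\cite[\S3]{Fu}}; see also {\cite[\S2]{Gl}}]\label{t:fukaya}
$G$ is a local Lie group of isometries of $\tilde g$, and $\pi$ induces an isometry from $U/G$ onto $B_{r/10}(x)$.
\end{theorem}

Its Lie algebra $\fg$ consists of the Killing fields whose flows lie in $G$ for small time. These fields preserve $\tilde\bom$.

Suppose that points $u\in U$ and $u'\in U'$ of two charts have the same image in $X$. Path lifting gives local isometries $\psi_j$, defined on a fixed ball about $u$, with $e_j'\circ\psi_j=e_j$ and $\psi_j(u)\to u'$. We call $\psi=\lim\psi_j$ a \emph{transition map}. It satisfies $\pi'\circ\psi=\pi$ and preserves the hyperk\"ahler structures. Conjugation by $\psi_j$ matches the deck maps near the identity in the two charts, so $\psi_*\fg=\fg'$. The elements of $G$ near the identity are transition maps from a chart to itself.

\subsection{The Gibbons--Hawking ansatz}\label{ss:GH}

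Let $\xi$ be a nowhere vanishing Killing field which preserves $\tilde\bom$, and put $V=|\xi|^{-2}$. The forms $\iota_\xi\tilde\omega_\alpha$ are closed, so locally they equal $dx_\alpha$. By \cite{GH,HKLR},
\[
\tilde g=V\sum_{\alpha=1}^3dx_\alpha^2+V^{-1}\theta^2,\qquad d\theta=\pm*dV,\qquad \sum_{\alpha=1}^3\partial_\alpha^2V=0,
\]
where $\theta(\xi)=1$ and $*$ is the Euclidean star operator. In particular, $\tilde g$ is flat if $V$ is constant. For the local quotient metric $g=V\sum dx_\alpha^2$ we compute
\begin{equation}\label{e:harmonic}
\Delta_{\tilde g}V=V^{-1}\sum_\alpha\partial_\alpha^2V=0,\qquad
\Delta_gV^{1/2}=V^{-3/2}\sum_\alpha\partial_\alpha\big(V^{1/2}\partial_\alpha V^{1/2}\big)=0.
\end{equation}

\subsection{Special K\"ahler metrics}\label{ss:sk}

A \emph{special K\"ahler structure} on a Riemann surface \cite{Fr} is given by local pairs $(dz,dw)$ of nowhere vanishing holomorphic 1-forms, such that $\tau=dw/dz$ has positive imaginary part and such that the pairs differ on overlaps by constant matrices in $\SL(2;\dR)$. Its metric is $g=\Ima\tau\,|dz|^2$. The monodromy is \emph{integral} if the matrices can be chosen in $\SL(2;\dZ)$. It is \emph{locally integral} if the monodromy along each loop is conjugate to an integral matrix.

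\begin{definition}[{\cite[\S3.2.3]{SZ}}]\label{d:sing}
A \emph{singular special K\"ahler metric} is special K\"ahler away from finitely many points. Each of these points is the center of a holomorphic coordinate $\zeta$ in which some pair $(dz,dw)$ has one of the following forms.
\begin{itemize}
\item (Type I) $z=\zeta$ and $\tau=\frac{c}{2\pi i}\log\zeta+f(\zeta)$, with $c>0$ and $f$ holomorphic at $0$.
\item (Type II) $z=\zeta^{1/2}$, and $\tau$ is as in Type I.
\item (Type III) $z-iw=\zeta^\beta$, and $\varphi=\frac{\tau-i}{\tau+i}$ satisfies $\varphi^m=F(\zeta)$ with $F$ holomorphic at $0$. Here $m=1$ and $\beta=\frac12$, or $m=2$ and $\beta\in\{\frac14,\frac34\}$, or $m=3$ and $\beta\in\{\frac16,\frac13,\frac23,\frac56\}$. Moreover $F(0)=0$ if $m>1$.
\end{itemize}
\end{definition}

In \cite{SZ} the constant $c$ is normalized. It can be given any positive value by passing to $(\lambda z,\lambda^{-1}w)$ and rescaling $\zeta$.

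\section{Geometric structures over the regular region}

\subsection{Killing fields from short loops}\label{ss:loops}

We work in the setting of Section \ref{ss:charts}.

\begin{lemma}\label{l:free}
An element of $G$ with a fixed point in $U$ is the identity.
\end{lemma}

\begin{proof}
Suppose that $\gamma=\lim\gamma_j$ fixes $u$ and that $\gamma\ne\Id$. Then $d\gamma_u$ is a non-trivial element of $\SU(2)$, so it does not have $1$ as an eigenvalue. Thus $u$ is a non-degenerate zero of $\gamma-\Id$, and $\gamma_j$ has a fixed point for large $j$. But then $\gamma_j=\Id$, a contradiction.
\end{proof}

Consequently the non-zero fields in $\fg$ have no zeros in $U$. Also, by compactness, an element of $G$ which moves $0$ only slightly is close to the identity. Theorem \ref{t:fukaya} now shows that $X$ is a smooth Riemannian manifold near $x$, and that near $0$ the map $\pi$ is a Riemannian submersion whose fibers are the orbits of $\fg$.

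\begin{lemma}\label{l:linear}
Let $\delta_j\to0$, and let $\gamma_j$ be deck maps with $|\gamma_j(u)-u|=O(\delta_j)$ for some $u\in U$. Then $(\gamma_j-\Id)/\delta_j$ converges smoothly to an element of $\fg$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_j\neq\Id$. By Lemma \ref{l:free}, $\gamma_j\to\Id$. Put $a_j=\gamma_j(0)$, $A_j=d\gamma_j(0)$ and $t_j=|a_j|+|A_j-\Id|$. Since $\gamma_j$ is an isometry and we are in normal coordinates, $\gamma_j(v)=\exp_{a_j}(A_jv)$, where $\exp$ refers to $e_j^*g_j$. The right side is a smooth function of $(a_j,A_j,v)$, uniformly in $j$, and it equals $v$ when $(a_j,A_j)=(0,\Id)$. Hence $(\gamma_j-\Id)/t_j$ converges smoothly to a vector field $\xi$, whose 1-jet at $0$ is non-zero.

For small $s>0$ the iterates $\gamma_j^{\lfloor s/t_j\rfloor}$ form Euler's approximation to the time-$s$ flow of $\xi$, and they converge to it. So $\xi\in\fg$, and therefore $\xi(u)\neq0$. This gives $t_j=O(\delta_j)$, and the limit in the statement is $(\lim t_j/\delta_j)\,\xi$.
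\end{proof}

Now fix a \emph{base chart}, centered at points $x_j$, and let $\delta_j$ be the length of the shortest geodesic loop at $x_j$. If $\delta_j$ does not tend to $0$, then $e_j$ is injective on a ball of fixed radius. Assume that $\delta_j\to0$. In \emph{every} chart, let $L\subset\fg$ be the set of limits given by Lemma \ref{l:linear} for this one sequence $\delta_j$.

\begin{proposition}\label{p:L}
$L$ is an additive subgroup of $\fg$, and transition maps satisfy $\psi_*L=L'$. In the base chart, and hence in every chart joined to it by a chain of transition maps, $L$ is non-zero, discrete, and contained in the center of $\fg$.
\end{proposition}

\begin{proof}
The identity $\gamma\gamma'-\Id=(\gamma-\Id)\circ\gamma'+(\gamma'-\Id)$ shows that products of deck maps give sums of fields, and inverses give negatives. If $\gamma_j$ gives $\xi$, then the deck maps $\psi_j\gamma_j\psi_j^{-1}$ give $\psi_*\xi$. The same applies to $\psi^{-1}$, so $\psi_*L=L'$.

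In the base chart, $\delta_j$ is the minimum of $|\gamma(0)|$ over the deck maps $\gamma\ne\Id$. Hence $|\xi(0)|\ge1$ for every non-zero $\xi\in L$, with equality for some $\xi$. Thus $L$ is non-zero and discrete. For small time the flow of any $\eta\in\fg$ consists of transition maps. It therefore preserves the discrete set $L$, and by continuity it fixes each element. So $[\eta,L]=0$.
\end{proof}

\subsection{$\epsilon$-regularity}

The next theorem is a special case of \cite{CT}. We include a proof, which follows the blow-up scheme of \cite[\S3.4]{SZ} but treats all dimensions of collapse together.

\begin{theorem}\label{t:eps}
There are $\epsilon,C>0$ such that, on any complete hyperk\"ahler 4-manifold, $\int_{B_r(y)}|\Rm|^2<\epsilon$ implies $|\Rm|(y)\le Cr^{-2}$.
\end{theorem}

\begin{proof}
Otherwise there are balls $B_1(y_j)$ with $\int|\Rm|^2\to0$ and $|\Rm|(y_j)\to\infty$. Let $x_j$ maximize $(1-d(y_j,\cdot))^2|\Rm|$ on $B_1(y_j)$, and rescale so that $|\Rm|(x_j)=1$. On balls about $x_j$ with radii tending to infinity we then have $|\Rm|\le4$ and $\int|\Rm|^2\to0$. So every point of the pointed limit has a chart of radius $\frac12$. The chart centered at $x_j$ is not flat. Since the curvature integral tends to $0$, we must have $\delta_j\to0$, and so $\fg\ne0$ in this chart.

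Consider all charts of radius $\frac12$ and all non-zero $\xi\in\fg$, normalized by $|\xi(0)|=1$. The functions $V=|\xi|^{-2}$ are positive and harmonic on $U$ by \eqref{e:harmonic}. Harnack's inequality and interior estimates give uniform local bounds for $f=\log V$ and all its derivatives. Let $m<\infty$ be the supremum of $|\nabla f|(0)$ over this family. Transition maps show that $|\nabla f|\le m$ at every point of $U$.

Take a smooth limit of a maximizing sequence. We obtain a Ricci-flat metric on $U$ and a function $f$ with $\Delta f=-|\nabla f|^2$, such that $|\nabla f|$ attains its maximum $m$ at $0$. Bochner's formula reads
\[
\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2-\langle\nabla f,\nabla|\nabla f|^2\rangle .
\]
At $0$ it gives $\nabla^2f=0$, so $m^2=-\Delta f(0)=0$. Hence every $V$ in the family is constant. The chart centered at $x_j$ is then flat, a contradiction.
\end{proof}

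\subsection{The regular region and a Liouville theorem}\label{ss:regular}

From now on $X$ is as in Theorem \ref{t:main}. By the Chern--Gauss--Bonnet formula, the measures $|\Rm_{g_j}|^2\,d\mathrm{vol}_{g_j}$ have total mass independent of $j$. They converge weakly to a finite measure $\mu$ on $X$. Choose a non-empty finite set $\cS\subset X$ containing every point $p$ with $\mu(\{p\})\ge\epsilon$, and put
\[
\cR=X\setminus\cS,\qquad \rho=d(\cdot,\cS).
\]
Each point $p\in X$ has a neighborhood $W$ with $\mu(W\setminus\cS)<\epsilon$. By compactness there is $\kappa>0$ such that $\mu(B_{\kappa\rho(x)}(x))<\epsilon$ for all $x\in\cR$. After decreasing $\kappa$, Theorem \ref{t:eps} provides a chart of radius $\kappa\rho(x)$ at every $x\in\cR$. So $\cR$ is a smooth manifold with a Riemannian metric $g$, and O'Neill's formula gives
\begin{equation}\label{e:sec}
\sec_g\ge-C\rho^{-2}.
\end{equation}
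Fix any base chart. Since the volumes tend to $0$, we have $\delta_j\to0$, and Proposition \ref{p:L} applies.

\begin{proposition}\label{p:connected}
Either $X$ is the unit interval, or $\cR$ is connected of dimension $d\in\{2,3\}$ and $X$ is the metric completion of $(\cR,g)$.
\end{proposition}

\begin{proof}
If all tangent cones at some point are $\dR$, then $X$ is an interval or a circle by (L3). Lemma \ref{l:circle} excludes the circle, and the diameter is $1$.

Otherwise, let $c$ be a shortest path between two points of $\cR$, and suppose that $p=c(t)\in\cS$. Choose scales $r_i\to0$ giving a tangent cone at $p$ other than $\dR$. The path $c$ converges to a line through the base point. By (L2) the cone is $\dR\times Y$ with base point $(0,y)$, where $Y$ is a geodesic space with more than one point. So $(-1,y)$ and $(1,y)$ are joined by a path avoiding the base point. Approximating it by broken geodesics, we join $c(t-r_i)$ to $c(t+r_i)$ inside $\cR$ by a path of length $O(r_i)$.

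Making such a detour at each point of $\cS$ on $c$, we see that $\cR$ is connected and that its length metric is the restriction of the metric of $X$. Since $X$ has no isolated points, $\cR$ is dense and $d\neq0$. Finally $d\ne1$ by the assumption on tangent cones, and $d=4-\dim\fg\le3$ because $L\ne0$.
\end{proof}

For the rest of the paper we assume the second alternative. Then $L$ is non-zero, discrete and central in every chart over $\cR$.

\begin{proposition}\label{p:liouville}
We have
\begin{equation}\label{e:vol}
\Vol_g\{x\in\cR:\rho(x)\le r\}\le Cr^d\qquad\text{for }0<r\le1,
\end{equation}
and every positive harmonic function on $(\cR,g)$ is constant.
\end{proposition}

\begin{proof}
By (L1), the shell $\{r/2\le\rho\le r\}$ is covered by at most $C$ balls of radius $r/4$ centered in the shell. These balls have compact closure in $\cR$. By \eqref{e:sec} and Bishop's inequality, each has volume at most $Cr^d$. Summing over dyadic shells gives \eqref{e:vol}.

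Let $\chi_r$ equal $0$ on $\{\rho\le r^2\}$, equal $1$ on $\{\rho\ge r\}$, and equal $\log(\rho/r^2)/|\log r|$ in between. It is Lipschitz with compact support in $\cR$. Since $d\ge2$, \eqref{e:vol} gives $\int|\nabla\chi_r|^2\le C/|\log r|$ for small $r$. If $e^f$ is harmonic, then $\Delta f=-|\nabla f|^2$. Multiplying by $\chi_r^2$, integrating by parts and applying the Cauchy--Schwarz inequality, we get
\[
\int\chi_r^2|\nabla f|^2\le4\int|\nabla\chi_r|^2 .
\]
Letting $r\to0$ shows that $f$ is constant.
\end{proof}

\section{Structure of the limit I: Case $d=3$}\label{s:3}

\begin{theorem}\label{t:3}
If $d=3$, then $X$ is the quotient of a flat 3-torus by $x\mapsto-x$.
\end{theorem}

\subsection{Flatness}

Here $\dim\fg=1$, so $L$ has a generator $\xi$ which is unique up to sign. Therefore $V=|\xi|^{-2}$ is a well-defined function on $\cR$. By \eqref{e:harmonic} the function $V^{1/2}$ is harmonic, so it is constant by Proposition \ref{p:liouville}. The functions $V^{1/2}x_\alpha$ of Section \ref{ss:GH} are then local isometric coordinates on $\cR$, well defined up to $x\mapsto\pm x+b$.

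Let $\widetilde\cR$ be the universal cover of $\cR$ and put $\Gamma=\pi_1(\cR)$. We obtain a developing map $D:\widetilde\cR\to\dR^3$. It is a local isometry, equivariant under a homomorphism $\Gamma\to\dR^3\rtimes\{\pm1\}$. Let $\Gamma_0\subset\Gamma$ be the preimage of the translations, which has index at most $2$.

\subsection{The developing map}

Each $v\in\dR^3$ defines a parallel vector field on $\widetilde\cR$. Let $\phi_v$ be its time-one flow. It is defined on an open set containing $\{\rho>|v|\}$, and $D\circ\phi_v=D+v$.

\begin{lemma}\label{l:triangle}
Let $v,w\in\dR^3$. For almost every $x\in\widetilde\cR$, both sides of
\[
\phi_{w-v}(\phi_v(x))=\phi_w(x)
\]
are defined, and they are equal.
\end{lemma}

\begin{proof}
Let $T$ be the convex hull of $0,v,w$. Call $x$ \emph{good} if $\phi_t(x)$ is defined for all $t\in T$. In that case $t\mapsto\phi_t(x)$ is smooth and $D(\phi_t(x))=D(x)+t$. So this map takes the edge $[v,w]$ to an integral curve of $w-v$, which proves the identity at $x$.

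It remains to show that almost every point is good. We may check this on $\widetilde\cR/\Gamma_0$, to which the flows descend. There each $\phi_t$ is injective and volume preserving on its domain, and \eqref{e:vol} holds with $2C$ in place of $C$.

For small $r$, choose an $r$-dense subset $\{t_1,\dots,t_N\}$ of $T$ with $N\le Cr^{-2}$. Suppose that $x$ is not good and that $\rho(x)>2r$. For some $t\in T$ the geodesic $s\mapsto\phi_{st}(x)$ ceases to exist by time $1$, so $\rho$ tends to $0$ along it. Stop it when $\rho$ first equals $2r$, at a point $\phi_{t'}(x)$ with $t'\in T$, and choose $t_k$ with $|t_k-t'|\le r$. Since $\rho\ge2r$ along the stopped geodesic, the curve
\[
s\longmapsto\phi_{s(t_k-t')}(\phi_{st'}(x)),\qquad0\le s\le1,
\]
is defined. Its velocity is the parallel field $t_k$. Hence $\phi_{t_k}(x)$ is defined, and $\rho(\phi_{t_k}(x))\le3r$.

The points which are not good therefore lie in
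\[
\{\rho\le2r\}\cup\bigcup_{k=1}^N\phi_{t_k}^{-1}\{\rho\le3r\}.
\]
This set has volume at most $Cr^{-2}\cdot r^3$. Now let $r\to0$.
\end{proof}

\begin{lemma}\label{l:inj}
The map $D$ is injective.
\end{lemma}

\begin{proof}
Suppose that $D(x)=D(y)$. Join $x$ to $y$ by a polygonal path with edge vectors $v_1,\dots,v_n$, and put $w_k=v_1+\dots+v_k$, so that $w_n=0$. The map $\Phi=\phi_{v_n}\circ\dots\circ\phi_{v_1}$ is defined and continuous near $x$, and $\Phi(x)=y$. Applying Lemma \ref{l:triangle} to the pairs $(w_{k-1},w_k)$ in turn gives $\Phi=\phi_{w_n}=\Id$ almost everywhere near $x$. By continuity $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Lemma \ref{l:inj}, $\widetilde\cR$ is an open subset of $\dR^3$ and $\Gamma$ is a subgroup of $\dR^3\rtimes\{\pm1\}$. This subgroup is discrete, because it acts properly discontinuously on $\widetilde\cR$.

Given $x\in\widetilde\cR$ and $v\in\dR^3$, Lemma \ref{l:triangle} provides points $x'$ arbitrarily close to $x$ for which the segment $[x',x'+v]$ lies in $\widetilde\cR$. Hence $\widetilde\cR$ is dense in $\dR^3$, and its length metric is the Euclidean distance. The completion of $\cR=\widetilde\cR/\Gamma$ is therefore $\dR^3/\Gamma$. By Proposition \ref{p:connected}, $X=\dR^3/\Gamma$.

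Since $X$ is compact, $\Gamma_0$ is a lattice. Lemma \ref{l:circle} shows that $X$ is not a torus, so $\Gamma$ contains a map $x\mapsto-x+b$. Moving the origin to $b/2$ gives $X=(\dR^3/\Gamma_0)/\{\pm1\}$.
\end{proof}

\section{Structure of the limit II: Case $d=2$}

\begin{theorem}\label{t:2}
If $d=2$, then $X$ is a 2-sphere with a singular special K\"ahler metric whose monodromy is integral.
\end{theorem}

\subsection{The special K\"ahler structure}

\begin{proposition}\label{p:sk}
$(\cR,g)$ is special K\"ahler with integral monodromy.
\end{proposition}

\begin{proof}
The Lie algebra $\fg$ has dimension $2$ and non-zero center, so it is abelian. Let $\xi_1,\xi_2$ be a basis. By Cartan's formula the vector $\tilde\bom(\xi_1,\xi_2)\in\dR^3$ is constant, and its length is $|\xi_1\wedge\xi_2|\ne0$. Transition maps preserve $\tilde\bom$ and $\cR$ is connected, so this vector spans the same line in every chart. After rotating all the triples $\bom_j$ by one element of $\mathrm{SO}(3)$, we may assume that $\tilde\omega_2$ and $\tilde\omega_3$ vanish on the orbits. The orbits are then complex curves for $J_1$, and $J_1$ descends to a complex structure on $\cR$.

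Put $\Omega=\tilde\omega_2+i\tilde\omega_3$, and use only bases with $\tilde\omega_1(\xi_1,\xi_2)=1$. The forms
\[
dz=\iota_{\xi_1}\Omega,\qquad dw=\iota_{\xi_2}\Omega
\]
are closed, have type $(1,0)$, and vanish on the orbits. So they descend locally to holomorphic 1-forms on $\cR$. At a given point choose unitary coordinates $(u,v)$ on the tangent space such that $\Omega=du\wedge dv$ and the orbit is tangent to $\{v=0\}$. With $a_k=du(\xi_k)$ we have $dz=a_1dv$, $dw=a_2dv$ and $\Ima(\bar a_1a_2)=1$. Hence
\[
\Ima\tau=|\xi_1|^{-2},\qquad g=|dv|^2=\Ima\tau\,|dz|^2 .
\]
Two such bases differ by $\SL(2;\dR)$, so this is a special K\"ahler structure.

If $L$ has rank $2$, take only bases which are positive multiples of bases of $L$. Any two of them differ by $\SL(2;\dZ)$.

If $L$ has rank $1$, take $\xi_1$ to be a generator of $L$. Then $\Ima\tau=|\xi_1|^{-2}$ is a well-defined positive harmonic function on $\cR$. It is constant by Proposition \ref{p:liouville}, so $\tau$ is locally constant. Subtracting a constant multiple of $\xi_1$ from $\xi_2$, we arrange that $\operatorname{Re}\tau=0$. This determines the basis up to sign, so the monodromy lies in $\{\pm\Id\}$.
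\end{proof}

\subsection{The conformal type}

\begin{lemma}\label{l:sphere}
$\cR$ is biholomorphic to the complement of a finite set in $\dP^1$.
\end{lemma}

\begin{proof}
Suppose that two simple closed curves in $\cR$ meet transversally in exactly one point. A collar of the first curve defines a map $X\to S^1$ which is constant outside the collar and has degree $\pm1$ on the second curve. This contradicts Lemma \ref{l:circle}. So $\cR$ has genus zero, and by Koebe's uniformization theorem it is a domain in $\dP^1$.

If a component of $\dP^1\setminus\cR$ had more than one point, the Riemann mapping theorem would give a non-constant bounded holomorphic function on $\cR$. This contradicts Proposition \ref{p:liouville}. It remains to bound the number of ends of $\cR$.

Let $Q\subset\cR$ be compact, and take $N$ components of $\cR\setminus Q$ which are not relatively compact in $\cR$. For small $r$ each contains a point $x_k$ with $\rho(x_k)=r$. The ball $B_r(x_k)$ is connected and misses $Q\cup\cS$, so it lies in the same component as $x_k$. The points $x_k$ are therefore $r$-separated, and (L1) gives $N\le C$ with $C$ independent of $Q$.
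\end{proof}

\subsection{The punctures}\label{ss:punctures}

The following computation is classical in spirit; see \cite[\S5.2]{SZ} and \cite{Ha}. The use of the Schwarz lemma is due to Borel (see \cite[\S4]{Sc}).

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $t$ be a holomorphic coordinate centered at a puncture, defined for $|t|<1$, and write $t=e^{2\pi is}$. Then $\tau$ is a holomorphic map of the upper half plane to itself, and $\tau(s+1)$ is the image of $\tau(s)$ under the monodromy $A$. By the Schwarz--Pick lemma, the hyperbolic distance from $\tau(s)$ to $\tau(s+1)$ tends to $0$ as $\Ima s\to\infty$. Hence $A$ is not hyperbolic. Its trace is an integer by Proposition \ref{p:sk}. After changing $(dz,dw)$ by an element of $\SL(2;\dR)$, we are in one of two cases.

\medskip
\textbf{Case 1.} \emph{$A$ sends $(dz,dw)$ to $\pm(dz,dw+c\,dz)$ with $c\ne0$.} Then $\Ima\tau$ is a single-valued positive harmonic function on the punctured disc. By B\^ocher's theorem it is a non-negative multiple of $-\log|t|$ plus a function harmonic at $0$. It follows that
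\[
\tau=\frac c{2\pi i}\log t+f(t),
\]
where $c>0$ and $f$ is holomorphic at $0$. We put $\eta=dz$, so that $g=\Ima\tau\,|\eta|^2$.

\medskip
\textbf{Case 2.} \emph{$A$ is a rotation, possibly $\pm\Id$.} We put $\eta=dz-i\,dw$. The monodromy multiplies $\eta$ by $e^{2\pi i\theta}$ and $dz+i\,dw$ by $e^{-2\pi i\theta}$, where $2\cos2\pi\theta\in\dZ$. We have
\[
\varphi=\frac{\tau-i}{\tau+i}=-\frac{dz+i\,dw}{\eta},\qquad|\varphi|<1,\qquad g=\tfrac14(1-|\varphi|^2)|\eta|^2 .
\]
The monodromy multiplies $\varphi$ by $e^{-4\pi i\theta}$, a root of unity of order $m\in\{1,2,3\}$. So $F=\varphi^m$ is single-valued and bounded. It extends holomorphically over $0$, and $|F(0)|<1$ by the maximum principle. If $m>1$, then $F(0)=0$, since otherwise $\varphi$ would be single-valued and non-zero near $0$.

\medskip
In both cases $g\ge C^{-1}|\eta|^2$ near the puncture, and the monodromy multiplies $\eta$ by a number $e^{2\pi i\theta}$ of modulus one. (In Case 1, $\theta\in\{0,\frac12\}$.) Thus $\eta=t^\theta h(t)\,dt$ with $h$ holomorphic on the punctured disc. The area of $\cR$ is finite by \eqref{e:vol}, so $\eta$ is square integrable near $0$. The Laurent expansion of $h$ then shows that
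\[
\eta=t^{\beta-1}h_0(t)\,dt,\qquad\beta>0,\qquad\beta\equiv\theta\bmod\dZ,
\]
with $h_0$ holomorphic and non-zero at $0$. Integrating term by term gives $\eta=d(t^\beta h_1)$ with $h_1(0)\ne0$. In the coordinate $\zeta=t\,h_1^{1/\beta}$ we have $\eta=d(\zeta^\beta)$ and
\[
g=(b+o(1))\,\big|\log|\zeta|\big|^k\,|\zeta|^{2\beta-2}|d\zeta|^2\qquad\text{as }\zeta\to0 .
\]
Here $b>0$, with $k=1$ in Case 1 and $k=0$ in Case 2.

This formula shows that the metric completion adds exactly one point at each puncture. By Proposition \ref{p:connected} and Lemma \ref{l:sphere}, $X$ is homeomorphic to $\dP^1$. Rescaling $\zeta$ in the same formula shows that the tangent cone at the added point is the flat cone of angle $2\pi\beta$. If $\beta>1$, this cone contains a line through its vertex, so by (L2) it has isometries which move the vertex. That is impossible, since the vertex is the only point without a Euclidean neighborhood. Hence $\beta\le1$.

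In Case 1 we conclude that $\beta=1$ or $\beta=\frac12$, which are Types I and II of Definition \ref{d:sing}. Case 2 with $\beta<1$ is Type III. In Case 2 with $\beta=1$ we have $m=1$, so $\tau$ extends holomorphically with $\Ima\tau(0)>0$. Then $dz=d\zeta/(1-i\tau)$ and $dw=\tau\,dz$ extend as well, and the point is a smooth point of the special K\"ahler structure. The monodromy is integral by Proposition \ref{p:sk}.
\end{proof}

Theorem \ref{t:main} follows from Proposition \ref{p:connected}, Theorem \ref{t:3} and Theorem \ref{t:2}.

\end{document}
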